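\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\prob}{\set{N}}
\newcommand{\graph}{\set{G}}
\newcommand{\nodes}{\set{P}}
\newcommand{\edges}{\set{E}}
\newcommand{\sessions}{\set{S}}
\DeclareMathOperator{\dist}{dist}

\title{One tapped link suffices:\\ Computing the secure network coding capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Grant showed that single source networks with secrecy constraints are as hard to analyze as multi-source networks. Their reduction taps more links as the simulated problem grows, and it tests a single rate tuple. We show that the whole difficulty is present with one source, one sink, unit capacities, and one tapped link whose position is known. For every network coding problem, with any number of sources, sinks and eavesdroppers, we construct such a network whose secrecy capacity is an explicit affine function of the capacity of the given problem. A second construction, in which only one node generates keys, measures the distance from a given function to the almost entropic functions. It is therefore undecidable whether tapping one known link reduces the capacity of a unicast network.
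\end{abstract}

\section{Introduction}
Secure network coding is well understood when all links have unit capacity, the eavesdropper may choose any $z$ of them, and only the source generates keys \cite{CaiYeu11}. Once other nodes may generate keys, a key may have to cross the network and be cancelled at a prescribed place. Keys then behave like additional sessions.

Chan and Grant \cite{Mission} turned this observation into a reduction; see also \cite{CG14}. Their Theorem~4 associates with each multi-source problem a single source secure problem, such that one is admissible if and only if the other is. It also gives a secure problem in which a certain rate-capacity tuple is achievable exactly when a given function $h$ is almost entropic. The construction joins several copies of a subnetwork, each with a tapped link. Huang, Ho, Langberg and Kliewer \cite{HHLK} reduced multiple unicast to secure unicast against an eavesdropper who may choose any one link. In both works the number of exposed links grows with the simulated problem, that problem has no secrecy constraints, and the reduction concerns one rate tuple.

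We remove all three restrictions. Our networks have one source, one sink, and one tapped link, which is known to the code designer. Given any problem $\prob$, with or without eavesdroppers, we construct such a network with unit capacities and with secrecy capacity
\begin{equation}\label{eq:main}
 C=Q-\frac{1-\lambda(\prob)}{M}.
\end{equation}
Here $\lambda(\prob)$ is the capacity of $\prob$ along a prescribed direction, $Q$ is the min-cut of the new network, and $M$ is an explicit integer. We also obtain the connection with entropy functions, in a quantitative form, using one tapped link and one key-generating node. Neither number can be lowered.

Section~\ref{sec:background} gives the model and two coding lemmas. Section~\ref{sec:key} shows how a tight cut imposes linear constraints on the entropies of keys. Section~\ref{sec:entropy} applies this to entropy functions, and Section~\ref{sec:secure} proves \eqref{eq:main}. Consequences are collected in Section~\ref{sec:implications}.

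\section{Background}\label{sec:background}
We use the model of \cite{Mission}. A \emph{problem} $\prob$ consists of a directed acyclic graph $(\nodes,\edges)$ with capacities $c_e$, sessions $\sessions=\{1,\dots,m\}$, and a possibly empty set $\set{R}$ of adversaries. Session $i$ originates at node $O(i)$ and is wanted at the nodes in $\set{D}(i)$. Adversary $r$ observes the edges in $\set{B}_r$ and must remain ignorant of the sessions in a nonempty set $\set{A}_r$. A set used as a subscript denotes a tuple.

In a code of length $n$, session $i$ has a uniform message $X_i$ and every node has private randomness. These variables are finite and mutually independent. The \emph{inputs} of a node are its randomness, the messages originating there, and the messages on its incoming edges. The message $T_e$ on edge $e$ is a function of the inputs of its tail, and takes at most $2^{nc_e}$ values.

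\begin{definition}[Achievable]
A rate $\lambda$ is \emph{achievable} if there is a sequence of codes with $n\to\infty$ in which each $X_i$ has $\lfloor\lambda n\rfloor$ bits, the error probability tends to zero, and $I(X_{\set{A}_r};T_{\set{B}_r})=o(n)$ for all $r$. We write $\lambda(\prob)$ for the supremum of the achievable rates in $[0,1]$.
\end{definition}

We take $\prob$ to have unit capacities. This loses no generality for rational data. Given rational capacities and a rational rate tuple $\boldsymbol\rho$, scale both to integers, and split the edges and sessions into unit ones. Then $\lambda(\prob)$ is the supremum of those $\lambda\le1$ for which $\lambda\boldsymbol\rho$ is achievable. As $\boldsymbol\rho$ varies, these numbers determine the capacity region.

\begin{definition}[One-tap network]
A \emph{one-tap network} $\graph$ has one session, one sink, and one adversary, who observes one specified edge. Its \emph{secrecy capacity} $C(\graph)$ is the supremum of all achievable rates. Its source-to-sink min-cut is $Q(\graph)$.
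\end{definition}

Our upper bounds on $C(\graph)$ allow leakage $o(n)$, while the codes that we construct for one-tap networks have zero leakage. The results therefore hold for weak, strong and perfect secrecy alike.

The first lemma, a standard sampling argument, limits the randomness that a node needs.

\begin{lemma}\label{lem:sample}
Let $L=m+|\edges|+1$. If $\lambda\le1$ is achievable in $\prob$, it is achievable by codes in which the randomness of each node consists of $Ln$ uniform bits.
\end{lemma}
\begin{IEEEproof}
We may assume that sinks do not use their randomness in decoding. Error probability and leakage then depend only on the law $\mu$ of $(X_\sessions,T_\edges)$, which lives on at most $2^{(L-1)n}$ points. Fix a node, draw $2^{Ln}$ independent samples of its randomness, and let it use a uniformly chosen sample. The new probability of a point $\omega$ has mean $\mu(\omega)$ and variance at most $\mu(\omega)2^{-Ln}$. By Cauchy--Schwarz, some list of samples changes $\mu$ by at most $2^{-n/2}$ in $\ell_1$. Repeat this for each node. The error probability changes by $o(1)$, and the leakage by $o(n)$.
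\end{IEEEproof}

The second lemma converts entropy estimates into codes. Its proof follows the random binning method of \cite{YAG}. Besides the Slepian--Wolf theorem, it uses privacy amplification in the following form \cite[Ch.~17]{CK}. Suppose that $(S^n,Z^n)$ is i.i.d., $F$ is any variable with at most $n\beta$ bits, and $R<H(S|Z)-\beta$. Then, with probability tending to one, a randomly chosen function of $S^n$ with at most $nR$ bits is uniform and independent of $(Z^n,F)$, up to vanishing total variation.

\begin{lemma}\label{lem:coding}
Let $P$ and $K_j$, $j\in\sessions\cup\nodes$, be independent finite random variables. Let $Z_v$ consist of $K_v$, the $K_i$ with $O(i)=v$, and the variables $T_e$ for edges $e$ entering $v$. Suppose that $T_e$ is a function of $(P,Z_v)$ whenever $e$ leaves $v$, and that $S_i$ is a function of $(P,K_i)$. Suppose also that for all $e,i,r$ and $\tau\in\set{D}(i)$,
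\begin{align*}
 H(T_e|P)&\le c, & H(S_i|P)&\ge\rho,\\
 H(S_i|Z_\tau,P)&\le\sigma, & I(S_{\set{A}_r};T_{\set{B}_r}|P)&\le\eta,
\end{align*}
where $c>0$. Then every nonnegative rate below $(\rho-\eta-m\sigma)/c$ is achievable in $\prob$.
\end{lemma}
\begin{IEEEproof}
Take $n$ independent copies and a small $\zeta>0$. By Slepian--Wolf, there is a function $F_i$ of $S_i^n$ with at most $n(\sigma+\zeta)$ bits such that each $\tau\in\set{D}(i)$ recovers $S_i^n$ from $(F_i,Z_\tau^n,P^n)$ with vanishing error. Put $F=F_\sessions$. The $S_i$ are independent given $P$, so
\[
 H(S_i|S_{\set{A}_r\setminus i},T_{\set{B}_r},P)\ge\rho-\eta\qquad(i\in\set{A}_r).
\]
Privacy amplification gives a function $X_i$ of $S_i^n$, of any rate below $\rho-\eta-m(\sigma+\zeta)$, that is nearly uniform and nearly independent of $(P^n,F)$. Simultaneously, it is nearly independent of $(P^n,F,S^n_{\set{A}_r\setminus i},T^n_{\set{B}_r})$ for every $r$ with $i\in\set{A}_r$. Hence $X_{\set{A}_r}$ is nearly independent of $(P^n,F,T^n_{\set{B}_r})$.

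Fix a value of $(P^n,F)$ under which these variation distances, the error probability, and the probability that some $T_e^n$ is not conditionally typical all vanish. The $K_j^n$ remain independent under this conditioning. The origin of session $i$ takes a uniform message and draws $K_i^n$ from its conditional law, given that $X_i$ equals this message. Edge $e$ sends the index of $T_e^n$ in the conditionally typical set, using at most $n(c+\zeta)$ bits. These two changes alter the joint law by vanishing total variation. Thus the error probability vanishes and the leakage is $o(n)$. Let $\zeta\to0$.
\end{IEEEproof}

\section{Key Networks}\label{sec:key}
Forcing a key across a network by means of a tight cut is the idea of \cite{Mission}. The check defined below is a butterfly of the kind used in the two-unicast reductions of Kamath, Anantharam, Tse and Wang \cite{KATW} and of Fahim and Cadambe \cite{FahCad}. To these we add a \emph{bound}, which makes unit edges act as fractional ones, and a \emph{lever}, which will make the reduction exact.

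A \emph{key network} is a directed acyclic graph whose edges we call \emph{lines}. Two of its nodes, $u$ and $d$, have no outgoing lines. Some nodes with no incoming lines are \emph{key nodes}. Each key node has a line to $u$, and no other line enters $u$. We add a source $s$ with message $X$, a sink $t$, and the path
\[
 s\longrightarrow u\xrightarrow{\ W\ }d\longrightarrow t .
\]
The edge $(u,d)$, with message $W$, is the tapped edge. All edges have unit capacity unless stated otherwise.

Next we attach \emph{gadgets}. A gadget with $q$ \emph{tests} has a supply node $p$, which receives $q$ parallel edges from $s$. To put a test on a line not entering $u$, subdivide the line by new nodes $x,y,z$, in this order. Then add a new node $w$ and the edges
\[
 (p,x),\quad(p,z),\quad(y,w),\quad(w,t).
\]
The message on $(x,y)$ is the \emph{tested message}. Tests on the same line are placed in series. The \emph{output} $S_\ell$ of line $\ell$ is the message that finally reaches its head. There are two kinds of gadget.
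\begin{itemize}
\item A \emph{check} has one test, and one further edge from a specified \emph{side node} of the key network to $w$.
\item A \emph{bound} is specified by an inequality $\sum_j a_j[\ell_j]\le c$, with lines $\ell_j$, rational $a_j\ge0$, and $c\ge0$. Scale the inequality so that the $a_j$ are integers, and put $a_j$ tests on $\ell_j$. Add a helper node, with an edge of capacity $c$ from $p$ and an edge to the node $w$ of each test. For rational $c$ we may scale so that $c$ is also an integer, and use $c$ parallel unit edges.
\end{itemize}

Finally, the network may have one \emph{lever}, with an integer parameter $J\ge2$. This is a path
\[
 s\to p_0\to x_1\to y_1\to\dots\to x_{J+1}\to y_{J+1}\to t .
\]
For each $j$, a new key node has edges to $x_j$ and to $u$. The nodes $p_0$ and $y_{J+1}$ have edges to $d$. The nodes $y_1,\dots,y_J$ have edges to a new node, whose only outgoing line, the \emph{filler line} $\ell_f$, goes to $d$.

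We always number the gadgets so that
\begin{itemize}
\item no path leads from a test to a test or side node of an earlier gadget, or from the test of a check to its own side node;
\item gadgets with tests on $\ell_f$ come after all checks.
\end{itemize}
Exactly $Q$ edges leave $s$ and exactly $Q$ enter $t$, where $Q$ is the number of tests plus one, or plus two if there is a lever. Each test supplies its own path from $s$ to $t$, so $Q$ is the min-cut.

\subsection{Intended operation}\label{sec:intended}
Suppose that each line $\ell$ is to carry a string of $b_\ell n\le n$ bits, computed from the keys. The gadgets can forward these strings unchanged while carrying message bits from $s$ to $t$.

In a check, $x$ pads the string to $n$ bits and adds $n$ message bits modulo two, and $z$ subtracts them again. If the side node knows the string, $w$ recovers the message bits. The check then delivers rate one.

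In a bound, a test on $\ell$ carries the string alongside $(1-b_\ell)n$ message bits. The helper supplies the remaining $b_\ell n$ message bits to $w$, as far as its capacity allows. With the inequality scaled as above, the bound delivers rate
\begin{equation}\label{eq:deliver}
 q-\Big(\sum\nolimits_j a_jb_{\ell_j}-c\Big)^+ .
\end{equation}
Further message bits cross $(u,d)$ under a one-time pad, formed from uniform keys that reach both $u$ and $d$. Secrecy is then perfect.

\subsection{Arbitrary codes}
Now fix any code of length $n$, and divide all entropies by $n$. The randomness of the nodes other than $s$, $u$ and the key nodes is independent of $(X,W)$. We fix it at a value that does not increase the error probability; the leakage is unchanged.

Let $P$ be the tuple of messages leaving $s$, and $Y$ the tuple entering $t$. The \emph{keys}, meaning the randomness of the key nodes, are independent of $P$. Define $\Delta$ by
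\[
 Q-\Delta=\min\{I(P;Y),\,I(P;Y|W)\}.
\]
The chain $X\to P\to(Y,W)$ is Markov. Fano's inequality and the secrecy constraint therefore give
\begin{equation}\label{eq:fano}
 C\le Q-\inf\Delta,
\end{equation}
where the infimum is over codes.

If there is a lever, let $E_j$ be the message on $(x_j,y_j)$, and put $E=E_{J+1}$ and $\xi=\max_jH(E_j|P)$. Otherwise let $E$ be constant and $\xi=0$. Write
\[
 \delta=\Delta-\xi,\qquad H'(\cdot)=H(\cdot\,|P,E).
\]
For outputs of lines other than $\ell_f$, $H'$ equals $H(\cdot\,|P)$, because the keys of the lever do not reach them. Note also that, given $P$, the output of a line is a function of each message tested on it.

\begin{lemma}\label{lem:gadget}
Every code has $\delta\ge0$ and satisfies the following.
\begin{enumerate}
\item[(a)] For each bound, $\sum_ja_jH'(S_{\ell_j})\le c+\delta\sum_ja_j$.
\item[(b)] For each check on a line $\ell$, $H(S_\ell|Z,P)\le2\delta$, where $Z$ is the message sent to $w$ by the side node.
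\item[(c)] The tuple $S$ of outputs of the lines entering $d$ has $H'(S)\ge1-2\Delta$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\theta=1$ if there is a lever, and $\theta=0$ otherwise. Along a lever, $P\to E_j\to E$ is Markov, and $I(P;E_j)\le1-H(E_j|P)$. In both cases, therefore,
\begin{equation}\label{eq:lever}
 I(P;E)\le\theta-\xi .
\end{equation}
Let $Y'$ be $Y$ without the message from the lever, which is a function of $E$. Then $I(P;Y'|E)\ge Q-\theta-\delta$, while $Y'$ occupies only $Q-\theta$ edges. Hence $\delta\ge0$. Moreover, if $Y_g$ is the part of $Y$ coming from a gadget $g$ with $q$ tests, then
\begin{equation}\label{eq:tight}
 H'(Y')\le\delta,\qquad I(P;Y_g|E)\ge q-\delta .
\end{equation}

(a) The claim is invariant under scaling, so assume $q=\sum_ja_j$. Let $G$ be the input of the helper, a function of $P$. For the $k$th test, let $B_k$ be the tested message and $Y_{g,k}$ the message on $(w,t)$. The latter is a function of $(B_k,G)$, so
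\begin{align*}
 H(Y_{g,k}|G)&=H(B_k|G)-H(B_k|Y_{g,k},G)\\
 &\le1-H'(B_k)+H'(Y_g).
\end{align*}
Together with \eqref{eq:tight} and $H(G)\le c$, this yields
\begin{align*}
 q-\delta+H'(Y_g)&\le H(Y_g)\\
 &\le c+q-\sum\nolimits_kH'(B_k)+qH'(Y_g).
\end{align*}
Since $H'(Y_g)\le\delta$, we get $\sum_kH'(B_k)\le c+q\delta$, which implies (a).

(b) Let $g$ be the check and $B$ its tested message. Let $P_<$ and $Y_<$ be the parts of $P$ and $Y$ belonging to earlier gadgets. Let $Y_>$ consist of the part of $Y$ from later gadgets and from $d$. Let $K$ denote the keys outside the lever. By the numbering of the gadgets, $Y_<$ and $Z$ are functions of $(P_<,K)$, and $Y_g$ is a function of $(P,K)$. Thus $I(P;Y_<,Z|P_<)=0$, and
\[
 I(P;E|P_<,Y_<,Y_g)\le I(P,K;E)=I(P;E).
\]
Apply the chain rule to $I(P;P_<,Y_<,Y_g,E,Y_>)$, which is at least $Q-\Delta$. Bound the terms for $P_<$ and $Y_>$ by their capacities, and use \eqref{eq:lever}. This gives
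\[
 Q-\Delta\le Q-1-\xi+I(P;Y_g|P_<,Y_<).
\]
As $Y_g$ is a function of $(B,Z)$,
\[
 1-\delta\le I(P;B|Z,P_<,Y_<)\le1-H(B|Z,P,Y_<).
\]
Finally $H(Y_<|P)=H'(Y_<)\le\delta$, so $H(B|Z,P)\le2\delta$.

(c) Let $P^-$ be $P$ without the message on $(s,u)$, and let $Y^-$ collect all the $Y_g$. Then $Y$ is a function of $(W,P^-,E,Y^-,S)$. Also, $(E,Y^-,S)$ is a function of $P^-$ and the keys. Consequently
\begin{align*}
 Q-\Delta\le I(P;Y|W)&\le H(P^-)+H(E,Y^-,S|P^-)\\
 &=H(P^-)+H(E,Y^-,S|P)\\
 &\le Q-1+\xi+\delta+H'(S),
\end{align*}
and $\xi+\delta=\Delta$.
\end{IEEEproof}

\section{Entropy Functions}\label{sec:entropy}
Let $[N]=\{1,\dots,N\}$. A function on the subsets of $[N]$ is \emph{almost entropic} if it is a limit of functions $\alpha\mapsto H(V_\alpha)$. These functions form a closed convex cone $\bar\Gamma^*_N$ \cite{ZY97}. Write $\dist(h)$ for the distance from $h$ to $\bar\Gamma^*_N$ in the maximum norm.

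Fix a monotone $h$ with $h(\emptyset)=0$ and $h([N])=1$, and an integer $q\ge1$. Put $h(i|\alpha)=h(\alpha\cup\{i\})-h(\alpha)$. A line has \emph{level} $c$ if it carries the bound $q[\ell]\le qc$, with exactly $q$ tests. The network $\graph(h,q)$ has one key node $\kappa$ and no lever. Its remaining lines and checks are as follows.
\begin{enumerate}
\item For each $i$ there are lines $\kappa\to v_i\to v_i'\to v$. The first has level $h(i)$ and output $V_i$. The second has output $V_i'$. There is also a line $v\to d$, with output $S$.
\item For each $i$ and each nonempty $\alpha\not\ni i$, a node $\nu_{i,\alpha}$ receives lines from the $v_j$, $j\in\alpha$, and a line of level $h(i|\alpha)$ from $\kappa$. It is the side node of a check on $v_i\to v_i'$.
\item For each $i$, a node $\nu_i$ receives a line from $v_i'$ and a line of level $1-h(i)$ from $\kappa$. It is the side node of a check on $v\to d$.
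\end{enumerate}
We number the bounds first, then the checks in 2), then those in 3). If $qh$ is integer valued, all edges can be taken to have unit capacity. For $q=1$ we may instead use one graph for all $h$, with $h$ entering only through the capacities of the helper edges.

\begin{proposition}\label{prop:ent}
Every code for $\graph(h,q)$ has $\dist(h)\le9N\Delta$.
\end{proposition}
\begin{IEEEproof}
Here $\delta=\Delta$ and $H'=H(\cdot\,|P)$. By Lemma~\ref{lem:gadget},
\begin{align*}
 H'(S)&\ge1-2\Delta,\\
 H'(V_i)&\le h(i)+\Delta,\\
 H'(S|V_i')&\le1-h(i)+3\Delta,\\
 H'(V_i'|V_\alpha)&\le h(i|\alpha)+3\Delta .
\end{align*}
Each of the last two inequalities combines a check with the level of the line from $\kappa$ to its side node. The first and third give $H'(V_i')\ge h(i)-5\Delta$. Since $V_i'$ is a function of $(V_i,P)$, the second now gives $H'(V_i|V_i')\le6\Delta$. Therefore
\[
 H'(V_i|V_\alpha)\le h(i|\alpha)+9\Delta
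\]
for all $\alpha\not\ni i$, including $\alpha=\emptyset$.

The function $\hat h(\alpha)=H'(V_\alpha)$ lies in $\bar\Gamma_N^*$, by convexity. The chain rule shows that
\begin{align*}
 \hat h(\alpha)&\le h(\alpha)+9|\alpha|\Delta,\\
 \hat h([N])-\hat h(\alpha)&\le1-h(\alpha)+9(N-|\alpha|)\Delta .
\end{align*}
Also $\hat h([N])\ge H'(S)\ge1-2\Delta$. Thus $|\hat h(\alpha)-h(\alpha)|\le9N\Delta$ for every nonempty $\alpha$.
\end{IEEEproof}

\begin{proposition}[Achievability]\label{prop:entach}
In $\graph(h,q)$, every rate below $Q-qN2^{N+2}\dist(h)$ is achievable with zero error and perfect secrecy.
\end{proposition}
\begin{IEEEproof}
Let $\epsilon>\dist(h)$. By \cite{ChanYeung}, every almost entropic function is a limit of functions $\alpha\mapsto H(V_\alpha)/n$, with $n\to\infty$, in which each $V_\alpha$ is uniform on its support. Take a point of $\bar\Gamma_N^*$ nearest to $h$, scale it down if necessary, and approximate it in this way. We obtain such variables with
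\begin{gather*}
 1-\epsilon<H(V_{[N]})/n<1,\\
 H(V_i|V_\alpha)/n<h(i|\alpha)+2\epsilon,\\
 H(V_{[N]}|V_i)/n<1-h(i)+2\epsilon .
\end{gather*}

The key node draws $V_{[N]}$, sends it to $u$, and sends $V_i$ to $v_i$. To $\nu_{i,\alpha}$ it sends the index of $V_i$ among the $2^{H(V_i|V_\alpha)}$ values compatible with $V_\alpha$. To $\nu_i$ it sends the index of $V_{[N]}$ among the values compatible with $V_i$. The node $v$ forwards the index of $V_{[N]}$ in its support, and this uniform index serves as the pad.

Every side node knows the string that it checks, so we may operate the gadgets as in Section~\ref{sec:intended}. Up to rounding, the pad loses rate at most $\epsilon$. By \eqref{eq:deliver}, each of the $N2^{N-1}+N$ bounds loses at most $2q\epsilon$. The total is less than $qN2^{N+2}\epsilon$.
\end{IEEEproof}

Combining the two propositions with \eqref{eq:fano} proves our first theorem.

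\begin{theorem}\label{thm:ent}
The one-tap network $\graph=\graph(h,q)$ satisfies
\[
 \frac{\dist(h)}{9N}\le Q(\graph)-C(\graph)\le qN2^{N+2}\dist(h).
\]
In particular, $C(\graph)=Q(\graph)$ if and only if $h$ is almost entropic. This remains true if only $\kappa$ may generate randomness.
\end{theorem}

\section{Secure Multicast}\label{sec:secure}
Cui, Ho and Kliewer \cite{CHK} showed that secure unicast with restricted wiretap sets is NP-hard, and that keys generated or cancelled at intermediate nodes can raise the rate. Chaudhuri, Langberg and Effros \cite{CLE} characterized secure unicast with a single key node when the eavesdropper may choose any $z$ links. These problems, and those of \cite{Mission,HHLK}, are instances of the model of Section~\ref{sec:background}. We now reduce the general instance to a one-tap network.

Let $\prob$ have at least one edge, and put
\begin{gather*}
 L=m+|\edges|+1,\qquad\Lambda=m+L|\nodes|,\qquad\gamma=1/\Lambda,\\
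 J=6m\Lambda^2-2,\qquad M=12\Lambda^3 .
\end{gather*}
Note that $\Lambda\ge7$ and $M\gamma=2(J+2)/m$. For each adversary let
\[
 \bar{\set{A}}_r=(\sessions\cup\nodes)\setminus\set{A}_r,\qquad a_r=2(m-|\set{A}_r|)/m .
\]

The key network of $\graph(\prob)$ contains a copy of the graph of $\prob$. It also has key nodes $\kappa_j$ for $j\in\sessions\cup\nodes\cup\{0\}$, a hub $o$, two nodes $\nu_r,\nu_r'$ for each adversary, and a lever with parameter $J$. Besides the filler line and the lines to $u$, it has the following lines:
\begin{itemize}
\item each edge $e$ of $\prob$, with output $T_e$;
\item $\kappa_i\to O(i)$ for $i\in\sessions$, and $\kappa_v\to v$ for $v\in\nodes$;
\item $\kappa_j\to o$ for $j\in\sessions\cup\nodes$;
\item a line $\ell_j$ from each $\kappa_j$ to $d$, with output $S_j$;
\item for each $r$, a line $\ell^r$ from $o$ to $\nu_r$ with output $U_r$, a line $\nu_r\to\nu_r'$, and lines $\kappa_i\to\nu_r'$ for $i\in\set{A}_r$.
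\end{itemize}
The gadgets, in order, are these.
\begin{enumerate}
\item For each $r$, the bound $[\ell^r]+a_r[\ell_0]\le(\Lambda-|\set{A}_r|)\gamma$.
\item For each $e\in\edges$, in topological order, the bound $[e]\le\gamma$, followed by a check on $e$ with side node $\nu_r$ for each $r$ with $e\in\set{B}_r$.
\item For each $r$ and $j\in\bar{\set{A}}_r$, a check on $\ell_j$ with side node $\nu_r'$.
\item For each $i\in\sessions$ and $\tau\in\set{D}(i)$, a check on $\ell_i$ with side node $\tau$.
\item For all $v\in\nodes$ and $i\in\sessions$, the bounds
\begin{gather*}
 [\ell_v]\le L\gamma,\qquad[\ell_i]+\tfrac2m[\ell_0]\le\gamma,\\
 [\ell_i]+\tfrac{M\gamma}{J}[\ell_f]\le\gamma .
\end{gather*}
\end{enumerate}
This order meets the requirements of Section~\ref{sec:key}. After clearing denominators, all edges have unit capacity, and the size of $\graph(\prob)$ is polynomial in that of $\prob$.

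The keys $K_j$ of the nodes $\kappa_j$ play the parts of the messages and of the private randomness in $\prob$. Gadgets 1)--3) express secrecy without an eavesdropper. They ask for a variable $U_r$ that determines $T_{\set{B}_r}$, reveals $K_{\bar{\set{A}}_r}$ once $K_{\set{A}_r}$ is known, and has no more entropy than $K_{\bar{\set{A}}_r}$. Such a variable is independent of $K_{\set{A}_r}$. The line $\ell_0$ pads gadget 1), so that its right side does not depend on the rate. The lever makes it cheaper to lower the rate in $\prob$ than to violate a gadget.

\begin{proposition}\label{prop:sec}
Every code for $\graph(\prob)$ has $M\Delta\ge1-\lambda(\prob)$.
\end{proposition}
\begin{IEEEproof}
Put $\rho_j=H'(S_j)$, and let $J\phi=H'(S_{\ell_f})$. Given $P$, the output of $\ell_f$ is a function of $E_1,\dots,E_J$, so $0\le\phi\le\xi$. Thus
\[
 \epsilon:=\Delta-\phi\ge\delta\ge0 .
\]

First we bound the $\rho_j$ from below. Lemma~\ref{lem:gadget}(c) gives
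\begin{equation}\label{eq:total}
 \sum_{v\in\nodes}\rho_v+\sum_{i\in\sessions}\rho_i+\rho_0+(J+2)\phi\ge1-2\epsilon .
\end{equation}
Since $M\gamma/J\le4$, Lemma~\ref{lem:gadget}(a) applied to 5) gives
\begin{align*}
 \rho_v&\le L\gamma+\epsilon,\\
 \rho_i+2\rho_0/m&\le\gamma+3\epsilon,\\
 \rho_i+M\gamma\phi&\le\gamma+5\epsilon .
\end{align*}
Add these inequalities over all $v$ and $i$, with weights $1,\frac12,\frac12$ respectively. The left side becomes that of \eqref{eq:total}, and the right side is $1+(|\nodes|+4m)\epsilon$. The weighted sum of the slacks is therefore at most $(|\nodes|+4m+2)\epsilon\le4\Lambda\epsilon$. Each slack is at most $8\Lambda\epsilon$, so
\begin{align}
 \rho_v&\ge L\gamma-8\Lambda\epsilon,\label{eq:lo1}\\
 \rho_i&\ge\gamma-2\rho_0/m-8\Lambda\epsilon,\label{eq:lo2}\\
 \rho_i&\ge\gamma-M\gamma\phi-8\Lambda\epsilon .\label{eq:lo3}
\end{align}

Next we bound the leakage inside the copy of $\prob$. Each $S_j$ is a function of $(P,K_j)$. Hence, given $P$, the $S_j$ with $j\in\bar{\set{A}}_r$ are independent of one another and of $K_{\set{A}_r}$. There are at most $\Lambda$ of them, and the checks in 3) give $H(S_j|U_r,K_{\set{A}_r},P)\le2\epsilon$ for each. Using \eqref{eq:lo1} and \eqref{eq:lo2},
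\begin{align*}
 H(U_r|K_{\set{A}_r},P)&\ge\sum\nolimits_{j\in\bar{\set{A}}_r}\rho_j-2\Lambda\epsilon\\
 &\ge(\Lambda-|\set{A}_r|)\gamma-a_r\rho_0-(8\Lambda^2+2\Lambda)\epsilon .
\end{align*}
On the other hand, the bound in 1) gives
\[
 H(U_r|P)\le(\Lambda-|\set{A}_r|)\gamma-a_r\rho_0+3\epsilon .
\]
The checks in 2) give $H(T_{\set{B}_r}|U_r,P)\le2\Lambda\epsilon$. It follows that
\begin{align*}
 I(S_{\set{A}_r};T_{\set{B}_r}|P)&\le I(K_{\set{A}_r};U_r|P)+H(T_{\set{B}_r}|U_r,P)\\
 &\le(8\Lambda^2+4\Lambda+3)\epsilon\le9\Lambda^2\epsilon .
\end{align*}

We can now apply Lemma~\ref{lem:coding}, whose conclusion is unaffected by our normalization of entropies. The bounds in 2) give $c=\gamma+\epsilon$, and the checks in 4) give $\sigma=2\epsilon$. Take $\eta=9\Lambda^2\epsilon$, and take $\rho$ from \eqref{eq:lo3}. We obtain
\[
 \lambda(\prob)\ge\frac{1-M\phi-\Lambda(9\Lambda^2+8\Lambda+2m)\epsilon}{1+\Lambda\epsilon},
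\]
since the right side is at most one. Multiply out and use $\lambda(\prob)\le1$ and $8\Lambda+2m+1\le3\Lambda^2$. The result is
\[
 \lambda(\prob)\ge1-M\phi-12\Lambda^3\epsilon=1-M\Delta . \IEEEQEDhereeqn
\]
\end{IEEEproof}

\begin{proposition}[Achievability]\label{prop:secach}
If $\lambda\le1$ is achievable in $\prob$, then every rate below $Q-(1-\lambda)/M$ is achievable in $\graph(\prob)$ with perfect secrecy.
\end{proposition}
\begin{IEEEproof}
Fix a small $\eta>0$. By Lemma~\ref{lem:sample}, there is a code for $\prob$ of some large length $k$, with $Lk$ uniform random bits at each node, error probability at most $\eta$, and leakage at most $\eta k$. We may replace $\lambda$ by $\lfloor\lambda k\rfloor/k$. Run $n'$ independent copies of this code in the key network, and put $n=\Lambda kn'$. Rates below are relative to $n$, and we ignore rounding as $n'\to\infty$.

Each $\kappa_j$ draws a uniform key and sends it on all its lines. The rate is $\lambda\gamma$ for $j\in\sessions$, $L\gamma$ for $j\in\nodes$, and $(1-\lambda)m\gamma/2$ for $j=0$. Each edge of $\prob$ then carries rate at most $\gamma$.

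The hub knows all inputs of the code, so it can compute $T_{\set{B}_r}$. It lets $U_r$ consist of a compressed description of $T_{\set{B}_r}$ and a Slepian--Wolf description of $K_{\bar{\set{A}}_r}$ given $(K_{\set{A}_r},T_{\set{B}_r})$. For one copy of the code,
\begin{multline*}
 H(T_{\set{B}_r})+H(K_{\bar{\set{A}}_r}|K_{\set{A}_r},T_{\set{B}_r})\\
 =H(K_{\bar{\set{A}}_r})+I(K_{\set{A}_r};T_{\set{B}_r}).
\end{multline*}
Thus $U_r$ needs rate at most $(m-|\set{A}_r|)\lambda\gamma+L|\nodes|\gamma+2\eta\gamma$. This is less than one, and it meets the bound in 1) up to $2\eta\gamma$. The node $\nu_r$ forwards $U_r$ to $\nu_r'$. With probability tending to one, both nodes recover the strings that they check.

Put $\xi_0=(1-\lambda)/M$. Each key node of the lever draws a key of rate $\xi_0$. The edge $(x_j,y_j)$ carries the $j$th of these keys alongside a message of rate $1-\xi_0$, the same for all $j$, which goes on to $t$. The first $J$ keys reach $d$ on the filler line, and the last reaches it from $y_{J+1}$. The node $p_0$ sends a further message of rate $\xi_0$ directly to $d$. All bounds in 5) hold with equality.

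Since $(J+2)\xi_0=(1-\lambda)m\gamma/2$, the keys known to both $u$ and $d$ have total rate
\[
 m\lambda\gamma+L|\nodes|\gamma+\tfrac12(1-\lambda)m\gamma+(J+1)\xi_0=1-\xi_0 .
\]
They form the pad. Thus $d$ sends message bits to $t$ at rate one, and the lever does so at rate $1-\xi_0$. By \eqref{eq:deliver}, the total is $Q-\xi_0-O(\eta)$, where the constant depends only on the network.

It remains to account for errors at the sinks of $\prob$. With probability tending to one, at most $2\eta n'$ copies are decoded wrongly. Each corrupts at most $k$ message bits at each check in 4), and affects no line. Hence a fraction $O(\eta)$ of the bits reaching $t$ is wrong. An outer error-correcting code removes these errors, at a cost in rate that vanishes with $\eta$. The pad is uniform and independent of the codeword, so secrecy remains perfect. Let $\eta\to0$ and $k\to\infty$.
\end{IEEEproof}

Propositions~\ref{prop:sec} and~\ref{prop:secach}, with \eqref{eq:fano}, give the main result.

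\begin{theorem}\label{thm:main}
From any problem $\prob$ with unit capacities, and with arbitrary sources, sinks and wiretapping pattern, one can construct in polynomial time an integer $M\ge1$ and a one-tap network $\graph$ with unit capacities such that
\[
 C(\graph)=Q(\graph)-\frac{1-\lambda(\prob)}{M}.
\]
\end{theorem}

\section{Implications and conclusion}\label{sec:implications}
Theorems~\ref{thm:ent} and~\ref{thm:main} have the following consequences for one-tap networks.
\begin{enumerate}
\item \emph{They are as hard as the general problem.} Any method for computing or approximating their secrecy capacity, even for unit capacities only, does the same for $\lambda(\prob)$ for every $\prob$.

\item \emph{It is undecidable whether $C=Q$}, even with unit capacities and one key node. Yashfe \cite{Yashfe} proved that no algorithm decides, given $N$ and an integer vector $f$, whether $f\in\bar\Gamma_N^*$. The answer is immediate if $f$ is not monotone or $f([N])=0$. Otherwise apply Theorem~\ref{thm:ent} with $q=f([N])$ and $h=f/q$.

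\item \emph{On one fixed graph, $C$ is not a semialgebraic function of the capacities.} Take $N=4$ and $q=1$. The functions $h$ with $C=Q$ form a base of the cone $\bar\Gamma_4^*$. Takahashi showed that this cone is not semialgebraic; see Csirmaz \cite{Csirmaz} for a proof. In particular, no LP bound is tight for all capacities on this graph.

\item \emph{Linear codes are insufficient.} For a linear code, the function $\hat h$ in Proposition~\ref{prop:ent} is a multiple of a rank function of subspaces, and so obeys Ingleton's inequality. Some almost entropic $h$ violate that inequality \cite{HRSV}. For such $h$ we have $C=Q$, whereas $\Delta$ is bounded away from zero over all linear codes.
\end{enumerate}

The setting of Theorem~\ref{thm:ent} is minimal. With no tapped edge, the capacity is the min-cut. If only the source generates randomness, it is the min-cut after deleting the tapped edge \cite{CHK}. One tapped unit edge and one other randomized node are therefore the least that can cause difficulty, and they already make the problem undecidable.

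Theorem~\ref{thm:main} concerns vanishing error, and we make no corresponding claim for zero-error capacity. Its construction also uses many key nodes. It would be interesting to know whether an exact formula of the same kind holds with only one.

\end{document}
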